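\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem*{QUES}{Question}

\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bi}{Bi}

\title{An elementary proof of the Corr\'adi--Hajnal theorem\\ for sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Balogh, Lee, and Samotij: asymptotically almost surely, each subgraph of $G(n,p)$ with minimum degree at least $(2/3+\gamma)np$ has a triangle packing that misses only $O(p^{-2})$ of its vertices. The proof works for all $p \ge Cn^{-1/2}$. Earlier proofs rest on the sparse regularity method, whereas the only outside result needed here is Chernoff's inequality. The key step is a double count which shows that, as far as triangles are concerned, a set of $Dp^{-2}$ vertices behaves like a single vertex of a dense graph.
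\end{abstract}

\section{Introduction}

\subsection{Triangle packings and local resilience}

A \emph{triangle packing} in a graph $G$ is a family of pairwise disjoint triangles of $G$, and it is \emph{perfect} if no vertex is left uncovered. Corr\'adi and Hajnal~\cite{CoHa} showed that an $n$-vertex graph with minimum degree at least $2n/3$ has a perfect triangle packing whenever $3$ divides $n$. For the random graph $G(n,p)$, the threshold for the same property was found by Johansson, Kahn, and Vu~\cite{JoKaVu}.

The study of \emph{local resilience}, made systematic by Sudakov and Vu~\cite{SuVu}, combines the two settings by imposing a minimum degree condition on a subgraph of $G(n,p)$. A perfect triangle packing is then too much to ask for. Huang, Lee, and Sudakov~\cite{HuLeSu} noticed that deleting a small proportion of the edges at each vertex can leave $\Omega(p^{-2})$ vertices in no triangle, and they proved a matching upper bound on the number of uncovered vertices for constant $p$. The sparse case is due to Balogh, Lee, and Samotij~\cite[Theorem~1.3]{BaLeSa}.

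\begin{THM} \label{thm_BLS}
Given $\gamma > 0$, there are $C$ and $D$ such that for $p \ge C(\log n/n)^{1/2}$, a.a.s.\ each $G \subset G(n,p)$ with $\delta(G) \ge (2/3+\gamma)np$ has a triangle packing that leaves at most $Dp^{-2}$ of its vertices uncovered.
\end{THM}

The original proof uses the sparse regularity lemma, the triangle case of the conjecture of Kohayakawa, {\L}uczak, and R\"odl (K{\L}R), the Corr\'adi--Hajnal theorem, and a blow-up lemma for sparse triples developed for the purpose. Theorem~\ref{thm_BLS} is also a case of the sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{AlBoEhTa}, which relies on a general sparse blow-up lemma.

The shortest argument that we know of is that of Nenadov and \v{S}kori\'c~\cite{NeSk}. It removes the logarithm from the lower bound on $p$, as was conjectured in~\cite{BaLeSa}, and applies when $Cn^{-1/2} \le p \le 1/\log n$. It consists of repeated applications of a theorem of Conlon, Gowers, Samotij, and Schacht~\cite{CoGoSaSc}, which provides packings that miss a small linear number of vertices. That theorem in turn depends on the sparse regularity lemma, a form of the K{\L}R conjecture, and the corresponding result for dense graphs.

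We use none of these tools, not even the Corr\'adi--Hajnal theorem, and we treat the whole range of $p$ at once.

\begin{THM} \label{thm_main}
Given $\gamma > 0$, there are $C$ and $D$ such that for $p \ge Cn^{-1/2}$, a.a.s.\ each $G \subset G(n,p)$ with $\delta(G) \ge (2/3+\gamma)np$ has a triangle packing that leaves at most $Dp^{-2}$ of its vertices uncovered.
\end{THM}

Theorem~\ref{thm_main} contains Theorem~\ref{thm_BLS}. For spanning subgraphs, its statement already follows from~\cite{BaLeSa} and~\cite{NeSk} taken together, so our contribution is the proof. As explained in~\cite{BaLeSa}, the constant $2/3$ and the orders of magnitude $n^{-1/2}$ and $p^{-2}$ are all best possible.

\subsection{Sets that behave like single vertices}

Let us say that a set $X$ of vertices of a graph $H$ \emph{sees} an edge $uv$ of $H$ if $xuv$ is a triangle of $H$ for some $x \in X$. Suppose that $H$ has $r$ vertices and minimum degree at least $2r/3$. Then each vertex $x$ has at least $2r/3$ neighbours $u$, and $\{x\}$ sees all but at most $r/3$ of the edges at each of them. In a sparse graph a single vertex may see nothing. However, the observation survives if the vertex is replaced by a large enough set.

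\begin{THM} \label{thm_see}
Given $\gamma \in (0,1/10]$, there is a $D_0$ such that for $p \ge n^{-1/2}$, the following holds a.a.s. Let $H \subset G(n,p)$ have $r$ vertices and $\delta(H) \ge (2/3+\gamma)rp$, and let $X \subset V(H)$ have size at least $D_0n/(rp^2)$. Then there are at least $(2/3+\gamma/2)r$ vertices $u$ of $H$ such that $X$ sees all but at most $rp/3$ of the edges of $H$ at $u$.
\end{THM}

The closest antecedents of Theorem~\ref{thm_see} are \cite[Lemma~6.4]{HuLeSu} and \cite[Lemma~4.5]{BaLeSa}, which show that all but $O(p^{-2})$ vertices lie in a triangle. The latter is also proved by a direct count. The sharper conclusion above is what lets us run arguments designed for dense graphs.

Those arguments are built from known ideas. We follow the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RoRuSz}, which was anticipated for triangle packings by Krivelevich~\cite{Kr}. Our six-vertex absorber is the usual one for triangles; see~\cite{LoMa} for a general framework. More elaborate absorbers were used for related resilience problems in~\cite{FiSkStTr,Tr}. Sorting the vertices by weight, as in Lemma~\ref{lemma_light}, is a standard way of verifying the dual condition for a fractional perfect matching (see, e.g.,~\cite{KeMy}). The potential function in Theorem~\ref{thm_almost} is in the spirit of the derandomized rounding of Raghavan~\cite{Ra} and Young~\cite{Yo}.

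\subsection{Outline of the paper}

Section~\ref{section_prelim} fixes the constants and states Chernoff's inequality, and Section~\ref{section_outline} sketches the argument. Theorem~\ref{thm_see} is proved in Section~\ref{section_random}. We construct an almost perfect packing in Section~\ref{section_almost} and an absorbing set in Section~\ref{section_absorbing}, which ends with the proof of Theorem~\ref{thm_main}. Some remarks follow in Section~\ref{section_remarks}.

\subsection{Notation}

The vertex set of $G(n,p)$ is $V = \{1,\ldots,n\}$, and a.a.s.\ means with probability tending to $1$ as $n \to \infty$. Subgraphs need not be spanning. For a graph $H$, we write $|H|$ for its number of vertices, $\delta(H)$ for its minimum degree, and $N_H(v)$ for the neighbourhood of $v$, and we put $\deg_H(v,S) = |N_H(v) \cap S|$. For sets $A$ and $B$, which may overlap, $e_H(A,B)$ counts the pairs $(a,b) \in A \times B$ such that $ab$ is an edge of $H$. If $w$ is a function on vertices, then $w(S) = \sum_{v \in S} w(v)$. Logarithms are natural.

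\section{Preliminaries}
\label{section_prelim}

\subsection{Constants}

Theorem~\ref{thm_main} becomes stronger as $\gamma$ decreases. We therefore fix $\gamma \in (0,1/10]$ and prove it with $3\gamma$ in place of $\gamma$. Set
\[
\eps = \gamma/4, \qquad K = 40/\eps, \qquad D_0 = 60K/\gamma^2 .
\]
We always take $n$ to be sufficiently large. In Sections~\ref{section_almost} and~\ref{section_absorbing}, we also assume that $np^2 \ge C^2$, where the large constant $C$ is chosen after all the other constants.

\subsection{Large deviations}

We use the following form of Chernoff's inequality~\cite[Theorem~2.1]{JaLuRu}.

\begin{THM} \label{thm_Chernoff}
If $\xi$ is a binomial random variable with mean $\mu$ and $a > 0$, then
\[
P(|\xi - \mu| \ge a) \le 2\exp\left(-\frac{a^2}{2\mu + 2a/3}\right).
\]
\end{THM}

When $a = \eps\mu + t$, the denominator is at most $3a/\eps$. Hence, for all $t > 0$,
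\begin{equation} \label{eq_Chernoff}
P(|\xi - \mu| \ge \eps\mu + t) \le 2e^{-\eps t/3}.
\end{equation}

\section{Outline of the proof of Theorem~\ref{thm_main}}
\label{section_outline}

Let $G \subset G(n,p)$ have the required minimum degree. The packing is built in three steps.

\begin{enumerate}
\item Set aside a small set $W$, made up of randomly chosen pairs of triangles joined by an edge.
\item Greedily remove triangles from the rest of the graph until only a tiny proportion of the vertices remains.
\item Use $W$ to absorb the remaining vertices, three at a time, until $O(p^{-2})$ are left.
\end{enumerate}

In step~2, the danger is that the minimum degree condition deteriorates as triangles are removed. We prevent this by weighting the vertices so that the neighbours of low-degree vertices are expensive, and always removing a cheap triangle. Theorem~\ref{thm_see} guarantees that there is one.

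In step~3, we cannot hope to absorb three prescribed vertices. We ask only to absorb one vertex from each of three prescribed sets of size $\Theta(p^{-2})$. By Theorem~\ref{thm_see}, a constant proportion of all candidate pairs of triangles can do this, and there are few enough triples of sets for a union bound.

\section{Properties of Random Graphs}
\label{section_random}

All we need to know about $G(n,p)$ is that its edges are evenly spread, both globally and inside each neighbourhood.

\begin{PROP} \label{prop_random}
If $p \ge n^{-1/2}$, then $\Gamma = G(n,p)$ a.a.s.\ has the following properties.
\begin{enumerate}
\item[(P1)] All degrees are at most $2np$.
\item[(P2)] $\big|e_\Gamma(A,B) - p|A||B|\big| \le \eps p|A||B| + Kn$ for all $A, B \subset V$.
\item[(P3)] $\big|e_\Gamma(A,B) - p|A||B|\big| \le \eps p|A||B| + Knp$ for all $v \in V$ and $A, B \subset N_\Gamma(v)$.
\end{enumerate}
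\end{PROP}
\begin{proof}
Property (P1) follows from Theorem~\ref{thm_Chernoff} and the union bound. Now fix a set $U$ of at most $m$ vertices. For $A, B \subset U$, count the pairs $(a,b)$ with $a < b$ and those with $a > b$ separately. This writes $e_\Gamma(A,B)$ as a sum of two binomial variables whose means add up to $p|A||B| - p|A \cap B|$. Apply~\eqref{eq_Chernoff} to both, with $t = 9m/\eps$. With probability at least $1 - 4^m \cdot 4e^{-3m} \ge 1 - 4e^{-m}$, all $A, B \subset U$ satisfy
\[
\big|e_\Gamma(A,B) - p|A||B|\big| \le \eps p|A||B| + 2t + m \le \eps p|A||B| + Km/2.
\]
Taking $U = V$ and $m = n$ gives (P2). For (P3), reveal the edges at $v$ first. If there are at most $2np$ of them, take $U = N_\Gamma(v)$ and $m = 2np$; the pairs inside $U$ have not been revealed yet. The failure probability, summed over $v$, is at most $4ne^{-2np} = o(1)$.
\end{proof}

For the rest of the paper, $\Gamma$ is a fixed graph on $V$ that satisfies (P1)--(P3).

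\begin{PROP} \label{prop_degrees}
Let $S \subset V$ and $\lambda > 0$. At most $Kn/\lambda$ vertices $v$ have $\deg_\Gamma(v,S) > (1+\eps)p|S| + \lambda$.
\end{PROP}
\begin{proof}
If $A$ is the set of these vertices, then $\lambda|A| \le e_\Gamma(A,S) - (1+\eps)p|A||S| \le Kn$ by (P2).
\end{proof}

We now show that the conclusion of Theorem~\ref{thm_see} holds in $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm_see}]
Let $R = V(H)$. By Proposition~\ref{prop_degrees}, at most $4Kn/(\gamma rp) \le |X|/2$ vertices have more than $(1+\gamma/2)rp$ $\Gamma$-neighbours in $R$. Let $X'$ be the set of the other vertices of $X$. Then $|X'| \ge 30Kn/(\gamma^2rp^2)$, and for every $x \in X'$, the set
\[
F_x = (N_\Gamma(x) \cap R) \setminus N_H(x)
\]
has at most $(1/3-\gamma/2)rp$ elements. For $u \in R$, let $B_u$ be the set of all $v \in N_H(u)$ such that $X$ does not see $uv$, and let $U = \{u \in R \colon |B_u| > rp/3\}$. We must show that $|R \setminus U| \ge (2/3+\gamma/2)r$.

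Let $m = e_H(X',U)$, and let $N$ be the number of triples $(x,u,v)$ such that $x \in X'$, $u \in U$, $v \in B_u$, $xu \in E(H)$, and $xv \in E(\Gamma)$. Applying (P3) in the neighbourhood of each $u$, we get
\[
N = \sum_{u \in U} e_\Gamma\big(N_H(u) \cap X', B_u\big) \ge (1-\eps)\frac{rp^2}{3}\,m - Knpr.
\]
In each such triple, $v \in F_x$, since otherwise $X$ would see $uv$. Applying (P3) in the neighbourhood of each $x$, we get
\[
N \le \sum_{x \in X'} e_\Gamma\big(N_H(x) \cap U, F_x\big) \le (1+\eps)\left(\frac13 - \frac{\gamma}{2}\right)rp^2m + Knpr.
\]
As $(1-\eps)/3 - (1+\eps)(1/3-\gamma/2) \ge \gamma/3$, the two bounds give $m \le 6Kn/(\gamma p)$.

Thus almost all edges of $H$ at $X'$ go to $R \setminus U$. More precisely, by (P2),
\[
(2/3+\gamma)rp|X'| \le m + e_\Gamma(X', R \setminus U) \le \frac{7Kn}{\gamma p} + (1+\eps)p|X'||R \setminus U|.
\]
The lower bound on $|X'|$ shows that $7Kn/(\gamma p) \le (\gamma/4)rp|X'|$. Hence $(1+\eps)|R \setminus U| \ge (2/3+3\gamma/4)r$, and so $|R \setminus U| \ge (2/3+\gamma/2)r$.
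\end{proof}

\section{Obtaining an almost perfect triangle packing}
\label{section_almost}

Our first application of Theorem~\ref{thm_see} is that, however the vertices are weighted, some triangle weighs little more than three average vertices.

\begin{LEMMA} \label{lemma_light}
Let $H \subset \Gamma$ have a vertex set $R$ of size $r$ and $\delta(H) \ge (2/3+\gamma)rp$. Let $k$ be a positive integer with $r - 3k \ge D_0n/(rp^2)$. Then for every $w \colon R \to [0,\infty)$, there is a triangle $T$ of $H$ with $w(T) \le w(R)/k$.
\end{LEMMA}
\begin{proof}
List the vertices in non-decreasing order of weight and cut the list into consecutive blocks $X, R_1, R_2, R_3$ of sizes $r-3k, k, k, k$. Since $2k \le 2r/3$, at least $\gamma r/2$ of the vertices that Theorem~\ref{thm_see} provides for $X$ lie in $X \cup R_1$. At each of them, $X$ sees at least $(1/3+\gamma)rp$ edges.

By Proposition~\ref{prop_degrees}, at most $4Kn/(\gamma rp)$ vertices have more than $(1/3+\gamma/2)rp$ $\Gamma$-neighbours in $R_3$. This number is less than $\gamma r/2$, because $r \ge D_0n/(rp^2)$. Therefore $X$ sees an edge $uv$ with $u \in X \cup R_1$ and $v \notin R_3$. Let $x \in X$ complete it to a triangle. By the choice of the order, $w(x) \le w(R_1)/k$, $w(u) \le w(R_2)/k$, and $w(v) \le w(R_3)/k$.
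\end{proof}

We can now carry out step~2.

\begin{THM} \label{thm_almost}
Let $\eta \in (0,1)$ and suppose that $np^2 \ge 2D_0/(\gamma\eta^2)$. Then every $H \subset \Gamma$ with $\delta(H) \ge (2/3+2\gamma)p|H|$ has a triangle packing that leaves at most $\eta n$ of its vertices uncovered.
\end{THM}
\begin{proof}
We may assume that $|H| > \eta n$. Let $q = \lceil \log^2 n \rceil$ and $b = \gamma\eta n$. For $R \subset V(H)$ with $|R| > b$, define
\[
\Phi(R) = \sum_{z \in R} \left( \frac{|R| - b}{\deg_H(z,R)} \right)^q,
\]
where a zero denominator makes the sum infinite. Then $\Phi(V(H)) \le \Phi_0$, where $\Phi_0 = n\big((2/3+2\gamma)p\big)^{-q}$. We show that if $r = |R| > \eta n$ and $\Phi(R) \le \Phi_0$, then $H[R]$ contains a triangle $T$ with $\Phi(R \setminus T) \le \Phi(R)$. The theorem follows by starting from $V(H)$ and removing such triangles for as long as more than $\eta n$ vertices remain.

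For $z \in R$, write $d_z = \deg_H(z,R)$. Each term of $\Phi(R)$ is at most $\Phi_0$. Since $n^{-1/q} \to 1$, $r - b \ge (1-\gamma)r$, and $\gamma \le 1/10$, this gives
\[
d_z \ge n^{-1/q}(2/3+2\gamma)(r-b)p \ge (2/3+\gamma)rp.
\]
In particular, $q = o(d_z)$. Give each $v \in R$ the weight
\[
w(v) = \sum_{z \in N_H(v) \cap R} d_z^{-q-1}, \qquad\text{so that}\qquad w(R) = \sum_{z \in R} d_z^{-q} = \frac{\Phi(R)}{(r-b)^q}.
\]
Let $k = \lfloor (r - b/2)/3 \rfloor$. Then $r - 3k \ge \gamma\eta n/2 \ge D_0n/(rp^2)$, so Lemma~\ref{lemma_light} yields a triangle $T$ of $H[R]$ with $w(T) \le w(R)/k$.

Removing $T$ lowers $d_z$ by $j_z = \deg_H(z,T) \le 3$. By Bernoulli's inequality,
\[
(d_z - j_z)^{-q} \le \frac{d_z^{-q}}{1 - qj_z/d_z} = d_z^{-q} + (1+o(1))\,qj_zd_z^{-q-1},
\]
uniformly in $z$. Since $\sum_{z \in R} j_zd_z^{-q-1} = w(T)$, it follows that
\[
\sum_{z \in R \setminus T} (d_z - j_z)^{-q} \le \left(1 + (1+o(1))\frac{q}{k}\right)w(R) \le \left(1 + \frac{3q}{r-b}\right)w(R).
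\]
The last step holds because $3k \ge r - b/2 - 3 \ge (1+\gamma\eta/3)(r-b)$. Multiplying by $(r-3-b)^q$, we conclude that
\[
\Phi(R \setminus T) \le \left(1 - \frac{3}{r-b}\right)^q\left(1 + \frac{3q}{r-b}\right)\Phi(R) \le \Phi(R). \qedhere
\]
\end{proof}

\section{Obtaining an absorbing set}
\label{section_absorbing}

In this section, we fix $G \subset \Gamma$ with $\delta(G) \ge (2/3+3\gamma)np$ and let $r = |G|$. Note that $r \ge n/2$. Otherwise, every vertex of $G$ would have more than $(1+\eps)pr + np/10$ neighbours in $V(G)$, and Proposition~\ref{prop_degrees} would give $r \le 10K/p < \delta(G)$. Let
\[
s = \lceil 2D_0p^{-2} \rceil \le 3D_0p^{-2} \le 3D_0n/C^2.
\]
Theorem~\ref{thm_see} applies to $G$ and every \emph{$s$-set}, by which we mean a set of $s$ vertices of $G$.

\begin{DFN}
An \emph{absorber} is a quadruple $(a,b,f,g)$ such that $ab$, $f$, and $g$ are pairwise disjoint edges of $G$, and both $\{a\} \cup f$ and $\{b\} \cup g$ are triangles of $G$. It \emph{serves} a triple $(X,Y,Z)$ of $s$-sets if, in $G$, $X$ sees $f$, $Y$ sees $g$, and $Z$ sees $ab$.
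\end{DFN}

The six vertices of an absorber are covered by its own two triangles. If it serves a triple of disjoint sets that avoid it, then the same six vertices, together with one vertex from each set, are covered by three disjoint triangles.

\begin{LEMMA} \label{lemma_count}
Let $M = 108n^5p^7$. There is an $\alpha \in (0,1)$, depending only on $\gamma$, such that
\begin{enumerate}[(i)]
\item each vertex lies in at most $M$ absorbers, and
\item each triple of $s$-sets is served by at least $\alpha nM$ absorbers.
\end{enumerate}
\end{LEMMA}
\begin{proof}
By (P1) and (P3), each vertex lies in at most $2np$ edges and at most $\Delta = 3n^2p^3$ triangles. Hence it plays the role of $a$ in at most $2np\Delta^2$ absorbers and lies in $f$ in at most $4np\Delta^2$ absorbers. The same bounds hold for $b$ and $g$, and $12np\Delta^2 = M$. This proves (i).

For an $s$-set $X$, let $E_X$ be the set of edges of $G$ that it sees. Given $s$-sets $X$ and $X'$, at least $r/3$ vertices satisfy the conclusion of Theorem~\ref{thm_see} for both. Each of them lies in at least $\delta(G) - 2rp/3 \ge \gamma rp$ edges of $E_X \cap E_{X'}$. Thus, with $c = \gamma/24$,
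\begin{equation} \label{eq_common}
|E_X \cap E_{X'}| \ge \gamma r^2p/6 \ge cn^2p.
\end{equation}
Call a vertex $v$ of $G$ \emph{$X$-poor} if $N_G(v)$ contains fewer than $cn^2p/s$ edges of $E_X$. There are fewer than $s$ such vertices, because an $s$-set $X'$ of them would violate~\eqref{eq_common}.

Now fix $(X,Y,Z)$. By~\eqref{eq_common}, we have $|E_Z| \ge cn^2p$. So at least $cn^2p - 2s \cdot 2np$ edges $ab \in E_Z$ have no $X$-poor or $Y$-poor endpoint. Having chosen one, pick $f \in E_X$ inside $N_G(a)$ avoiding $b$, and then $g \in E_Y$ inside $N_G(b)$ avoiding $\{a\} \cup f$. Each of $f$ and $g$ can be picked in at least $cn^2p/s - 3 \cdot 2np$ ways. As $C$ is large, the number of absorbers that serve $(X,Y,Z)$ is at least
\[
\big(cn^2p - 4snp\big)\left(\frac{cn^2p}{s} - 6np\right)^2 \ge \frac{cn^2p}{2}\left(\frac{cn^2p^3}{6D_0}\right)^2 = \frac{c^3}{72D_0^2}\,n^6p^7.
\]
This proves (ii) with $\alpha = c^3/(72 \cdot 108D_0^2)$.
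\end{proof}

The next theorem takes care of steps~1 and~3. Let $\eta = \alpha^2\gamma/100$.

\begin{THM} \label{thm_absorbing}
There is a set $W \subset V(G)$ with $|W| \le \gamma n/4$ such that for every $L \subset V(G) \setminus W$ with $|L| \le \eta n$, some triangle packing of $G[W \cup L]$ leaves fewer than $3s$ of its vertices uncovered.
\end{THM}
\begin{proof}
Choose $t = \lfloor \alpha\gamma n/24 \rfloor$ absorbers one after another, each uniformly at random among those that are vertex-disjoint from the earlier ones. Fix a triple of $s$-sets. By Lemma~\ref{lemma_count}, there are at most $nM$ absorbers in total, and at every step at least $\alpha nM - 6tM \ge \alpha nM/2$ of the available ones serve the triple. So the process never gets stuck, and the number of chosen absorbers that serve the triple stochastically dominates $\Bi(t,\alpha/2)$. Since $\alpha t/4 \ge \eta n$, Theorem~\ref{thm_Chernoff} shows that this number is less than $\eta n$ with probability at most $2e^{-\alpha t/20} \le 2e^{-\eta n/5}$.

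The number of triples is at most $(en/s)^{3s}$. This is at most $e^{\eta n/10}$ when $C$ is large, because $s/n \le 3D_0/C^2$ and $x\log(e/x) \to 0$ as $x \to 0$. Hence there are $t$ disjoint absorbers such that every triple of $s$-sets is served by at least $\eta n$ of them. Let $W$ be the set of their $6t \le \gamma n/4$ vertices.

Given $L$, repeat the following while at least $3s$ of its vertices are uncovered. Take disjoint $s$-sets $X, Y, Z$ of uncovered vertices of $L$. At most $|L|/3 < \eta n$ absorbers have been used so far, so an unused one serves $(X,Y,Z)$. Cover its vertices and one vertex from each of $X$, $Y$, and $Z$ by three triangles. When the process stops, cover each unused absorber by its own two triangles.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_random}, we may assume that $\Gamma = G(n,p)$ satisfies (P1)--(P3). Let $G \subset \Gamma$ have $\delta(G) \ge (2/3+3\gamma)np$, and take $W$ from Theorem~\ref{thm_absorbing}. Let $B$ be the set of vertices with more than $\gamma np/2$ $\Gamma$-neighbours in $W$. Proposition~\ref{prop_degrees} with $\lambda = \gamma np/6$ gives $|B| \le 6K/(\gamma p)$, which is at most $\gamma np/2$ as $C$ is large. Hence the graph $H = G - (W \cup B)$ has minimum degree at least $(2/3+2\gamma)np$.

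Recall that $\eta$ depends only on $\gamma$. So for large $C$, Theorem~\ref{thm_almost} gives a triangle packing of $H$ whose set $L$ of uncovered vertices has size at most $\eta n$. Add to it the packing of $G[W \cup L]$ from Theorem~\ref{thm_absorbing}. Fewer than $3s + |B| \le 10D_0p^{-2}$ vertices of $G$ remain uncovered, so we may take $D = 10D_0$.
\end{proof}

\section{Concluding Remarks}
\label{section_remarks}

The randomness of $G(n,p)$ enters only through Proposition~\ref{prop_random}. The conclusion of Theorem~\ref{thm_main} therefore holds in every large graph that satisfies (P1)--(P3) with $p \ge Cn^{-1/2}$. Since no regularity lemma is involved, the constants are also moderate: we obtain $D = O(\gamma^{-3})$, and all the conditions on $C$ are met by a polynomial in $1/\gamma$.

We have not reproved the embedding theorem for regular triples~\cite[Theorem~1.4]{BaLeSa}, which our argument does not need. Also, the method of~\cite{NeSk} handles packings of any fixed graph that contains a cycle, while our proof of Theorem~\ref{thm_see} is tailored to triangles. For $K_4$, the natural analogue of (P3) concerns the common neighbourhood of two vertices, and its main term exceeds its error term only when $np^3$ is large. Almost perfect $K_4$-packings, on the other hand, exist already for $p \gg n^{-2/5}$~\cite{CoGoSaSc}. This suggests the following question.

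\begin{QUES}
Let $p \gg n^{-2/5}$. Is there a comparably elementary proof that a.a.s.\ every subgraph of $G(n,p)$ with minimum degree at least $(3/4+\gamma)np$ has a $K_4$-packing that misses only $o(n)$ of its vertices?
\end{QUES}

\begin{thebibliography}{99}

\bibitem{AlBoEhTa}
P.~Allen, J.~B\"ottcher, J.~Ehrenm\"uller, and A.~Taraz, \emph{The bandwidth theorem in sparse graphs}, Advances in Combinatorics (2020), Paper No.~6.

\bibitem{BaLeSa}
J.~Balogh, C.~Lee, and W.~Samotij, \emph{Corr\'adi and Hajnal's theorem for sparse random graphs}, Combinatorics, Probability and Computing \textbf{21} (2012), 23--55.

\bibitem{CoGoSaSc}
D.~Conlon, W.~T. Gowers, W.~Samotij, and M.~Schacht, \emph{On the K{\L}R conjecture in random graphs}, Israel Journal of Mathematics \textbf{203} (2014), 535--580.

\bibitem{CoHa}
K.~Corr\'adi and A.~Hajnal, \emph{On the maximal number of independent circuits in a graph}, Acta Mathematica Academiae Scientiarum Hungaricae \textbf{14} (1963), 423--439.

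\bibitem{FiSkStTr}
M.~Fischer, N.~\v{S}kori\'c, A.~Steger, and M.~Truji\'c, \emph{Triangle resilience of the square of a Hamilton cycle in random graphs}, arXiv:1809.07534.

\bibitem{HuLeSu}
H.~Huang, C.~Lee, and B.~Sudakov, \emph{Bandwidth theorem for random graphs}, Journal of Combinatorial Theory, Series B \textbf{102} (2012), 14--37.

\bibitem{JaLuRu}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, New York, 2000.

\bibitem{JoKaVu}
A.~Johansson, J.~Kahn, and V.~Vu, \emph{Factors in random graphs}, Random Structures \& Algorithms \textbf{33} (2008), 1--28.

\bibitem{KeMy}
P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching}, Memoirs of the American Mathematical Society \textbf{233} (2015), no.~1098.

\bibitem{Kr}
M.~Krivelevich, \emph{Triangle factors in random graphs}, Combinatorics, Probability and Computing \textbf{6} (1997), 337--347.

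\bibitem{LoMa}
A.~Lo and K.~Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs and Combinatorics \textbf{31} (2015), 679--712.

\bibitem{NeSk}
R.~Nenadov and N.~\v{S}kori\'c, \emph{On Koml\'os' tiling theorem in random graphs}, Combinatorics, Probability and Computing \textbf{29} (2020), 113--127; arXiv:1611.09466.

\bibitem{Ra}
P.~Raghavan, \emph{Probabilistic construction of deterministic algorithms: approximating packing integer programs}, Journal of Computer and System Sciences \textbf{37} (1988), 130--143.

\bibitem{RoRuSz}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combinatorics, Probability and Computing \textbf{15} (2006), 229--251.

\bibitem{SuVu}
B.~Sudakov and V.~H. Vu, \emph{Local resilience of graphs}, Random Structures \& Algorithms \textbf{33} (2008), 409--433.

\bibitem{Tr}
M.~Truji\'c, \emph{Blow-up lemma for cycles in sparse random graphs}, arXiv:2111.09236.

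\bibitem{Yo}
N.~E. Young, \emph{Randomized rounding without solving the linear program}, Proceedings of the Sixth Annual ACM--SIAM Symposium on Discrete Algorithms, 1995, pp.~170--178.

\end{thebibliography}

\end{document}
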